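\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{A short proof of the sharp volume bound for 3-folds of general type with $\chi(\OO_X)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a minimal complex 3-fold of general type with $\chi(\OO_X)=1$. Zhu and, independently, J.A. Chen and M. Chen showed that $K_X^3\ge\frac1{420}$. We give a short proof which can be checked by hand. It uses only adjunction on one surface and Reid's plurigenus formula.
\end{abstract}

\section{Introduction}

The canonical volume of a 3-fold of general type is the rational number $K_X^3$, where $X$ is a minimal model. It has a universal positive lower bound by Hacon--M$^{\rm c}$Kernan \cite{HM} and Takayama \cite{Tak}.

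For $\chi(\OO_X)=1$ the best bound was found twice. Zhu \cite{Zhu} bounds $P_{12}$ by studying the 12-canonical map, and then searches by computer through the baskets built from 271 types of singularities. J.A. Chen and M. Chen (\cite[Section 6]{CC}, \cite[Theorem 1.2]{CCII}) develop a theory of packings of baskets and classify the minimal baskets of positive volume. Both proofs also need a case study of pluricanonical maps, which draws on semipositivity of direct images, pluricanonical systems on surfaces and results on irregular 3-folds. Recently Bie, Du and Yu \cite{BDY} obtained the same bound for all 3-folds of general type. They start from a reduction to $\chi(\OO_X)\in\{2,3\}$, and take the case $\chi(\OO_X)=1$ from earlier work.

The purpose of this paper is to prove that case more simply. The idea is to write
$$60K_X^3=N-\Lambda,$$
where $\Lambda$ is a sum of explicit ``losses'' of points of the basket. Adjunction alone reduces the problem to the situation $P_2,\dots,P_6\le1$. There $N\in\{1,2,3,4\}$, and we show that $\Lambda<N$ forces $\Lambda\le N-\frac17$. The losses are monotone and superadditive, so a few comparisons of fractions suffice and the baskets need not be classified.

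\begin{maintheorem}
Let $X$ be a complex projective 3-fold with $\mathbb Q$-factorial terminal singularities and with $K_X$ nef and big. Assume $\chi(\OO_X)=1$. Then $K_X^3\ge\frac1{420}$.
\end{maintheorem}

\begin{example}
The bound is attained by Iano-Fletcher's general hypersurface $X_{46}\subset\mathbb P(4,5,6,7,23)$ (see \cite{IF}). It is terminal, with $\omega=\OO(1)$, $\chi(\OO)=1$ and $K^3=\frac{46}{4\cdot5\cdot6\cdot7\cdot23}=\frac1{420}$.
\end{example}

The closest earlier proof is that of Chen and Chen, and our numerical starting point is theirs. They also divide the problem according to $P_2,\dots,P_6$. Our numbers $n_k$ are the multiplicities of their basket $B^{(5)}$, computed in \cite[(3.8)]{CCI}, and $N/60$ is the volume of that basket (cf.\ \cite[(3.2)]{BDY}). The formula for a loss is a case of their packing identity \cite[Section 2]{CCI}. The inequality in Lemma \ref{vol} is Zhu's \cite[Lemma 2]{Zhu}, and a related use of adjunction, for the canonical system, appears in \cite[Lemma 5.1]{CHJ}. Whatever we need of this is proved below. The simplification lies in two places: Lemma \ref{adj} replaces the whole study of pluricanonical maps, and the direct estimate of $\Lambda$ replaces both the computer search and the classification of minimal baskets.

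\section{Set up}

Throughout, $X$ is a complex projective 3-fold with $\mathbb Q$-factorial terminal singularities, and $K=K_X$ is nef and big. Recall that $X$ has only finitely many singular points. We write $P_m=h^0(X,mK)$.

Suppose that $P_m\ge2$. Choose a pencil in $|mK|$ and a resolution $\pi\colon X'\to X$ on which the pencil gives a morphism $X'\to\mathbb P^1$. Let $F$ be a connected component of a general fibre. Then $F$ is a smooth surface, and $K_F=K_{X'}|_F$ is big because $K_{X'}$ is big and the fibre is general. So the minimal model $F_0$ of $F$ has $K_{F_0}^2\ge1$.

The general fibre is reduced, and none of its components is $\pi$-exceptional or lies over a fixed component of the pencil. Hence $\pi$ maps $F$ birationally onto a prime divisor $S$, and
$$mK\sim S+Z,$$
where $Z$ is an effective Weil divisor not containing $S$.

\section{Some lemmas}

\begin{lemma}\label{adj}
In the situation of Section 2, $(m+1)^2K^2\cdot S\ge1$.
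\end{lemma}

\begin{proof}
Let $\nu\colon T\to S$ be the normalization and put $H=\nu^*(K|_S)$, a nef $\mathbb Q$-Cartier class. Remove finitely many points from $T$ to get a smooth open set $U$ such that $X$ is smooth along $\nu(U)$ and the birational morphism $F\to T$ is an isomorphism over $U$. By adjunction, $K_U+C\sim\nu^*(K+S)|_U$, where $C\ge0$ is the conductor. Therefore
$$(m+1)H|_U\sim K_U+C+\nu^*Z|_U,$$
and $\nu^*Z|_U$ is effective since $Z$ does not contain $S$. For every $l>0$ such that $lK$ is Cartier, we get
$$H^0(F,lK_F)\hookrightarrow H^0(U,lK_U)\hookrightarrow H^0(U,l(m+1)H)=H^0(T,l(m+1)H),$$
where the equality holds because $T$ is normal. Comparing the growth of the two ends as $l\to\infty$ gives $1\le K_{F_0}^2\le(m+1)^2H^2=(m+1)^2K^2\cdot S$.
\end{proof}

\begin{lemma}\label{vol}
If $P_m\ge2$, then $K^3\ge\frac1{m(m+1)^2}$.
\end{lemma}

\begin{proof}
As $K$ is nef, $mK^3=K^2\cdot(S+Z)\ge K^2\cdot S$. Now apply Lemma \ref{adj}.
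\end{proof}

\section{The proof of the Main Theorem}

From now on $\chi(\OO_X)=1$. Reid's plurigenus formula \cite[Section 10]{Reid} provides a finite collection $B$, the basket of $X$, of pairs $(b,r)$ of coprime integers with $0<b\le r/2$, repetitions allowed, such that
$$P_m=\frac{m(m-1)(2m-1)}{12}K^3-(2m-1)+\sum_{B}\sum_{j=1}^{m-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r}\qquad(m\ge2).$$
Here $\overline{jb}=jb-\lfloor jb/r\rfloor r$. Substituting this expression gives
$$\frac{\overline{jb}\,(r-\overline{jb})}{2r}=\frac{jb}2-\frac{j^2b^2}{2r}+\sum_{i\ge1}\max(jb-ir,0).$$
So, if we put
$$\sigma=\sum_Bb,\qquad\tau=\sum_B\frac{b^2}r-K^3,\qquad\Delta_j=\sum_B\sum_{i\ge1}\max(jb-ir,0),$$
then $\Delta_1=\Delta_2=0$ and Reid's formula becomes
\begin{equation}\label{RR}
P_m=1-2m+\sum_{j=1}^{m-1}\Bigl(\frac{j\sigma-j^2\tau}2+\Delta_j\Bigr).
\end{equation}

Consider the vectors $e_k=(b_k,r_k)$ given by
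$$e_1=(1,2),\qquad e_2=(2,5),\qquad e_k=(1,k)\quad(k\ge3).$$
The ratios $b_k/r_k$ decrease from $\frac12$ to $0$, and $b_kr_{k+1}-b_{k+1}r_k=1$. Hence a point $(b,r)$ of $B$ is either some $e_k$, or is uniquely of the form $ue_k+ve_{k+1}$ with $u,v$ coprime positive integers. In the second case we call it a \emph{mixed point of kind $k$}, and define its \emph{loss} to be
\begin{equation}\label{loss}
\lambda_k(u,v)=60\Bigl(u\frac{b_k^2}{r_k}+v\frac{b_{k+1}^2}{r_{k+1}}-\frac{b^2}r\Bigr)=\frac{60\,uv}{r_kr_{k+1}(ur_k+vr_{k+1})}.
\end{equation}
We use this formula for all $u,v>0$, and set $\lambda_k(u,v)=0$ if $uv=0$. Each $\lambda_k$ is nondecreasing in both variables. Only the following four will occur:
$$\lambda_1=\frac{6uv}{2u+5v},\qquad\lambda_2=\frac{4uv}{5u+3v},\qquad\lambda_3=\frac{5uv}{3u+4v},\qquad\lambda_4=\frac{3uv}{4u+5v}.$$

Let $\Lambda\ge0$ be the sum of the losses of the mixed points of $B$. Split each mixed point $ue_k+ve_{k+1}$ into $u$ copies of $e_k$ and $v$ copies of $e_{k+1}$, and leave the other points as they are. Let $n_k\ge0$ be the resulting number of copies of $e_k$, and put $s=\sum_{k\ge5}n_k$.

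\begin{lemma}\label{crude}
We have $\Lambda\le\Lambda^*:=\sum_k\lambda_k(n_k,n_{k+1})$.
\end{lemma}

\begin{proof}
Since $\frac{(b+b')^2}{r+r'}\le\frac{b^2}r+\frac{b'^2}{r'}$, the first expression in \eqref{loss} shows that $\lambda_k(u,v)+\lambda_k(u',v')\le\lambda_k(u+u',v+v')$. Over the mixed points of kind $k$ we have $\sum u\le n_k$ and $\sum v\le n_{k+1}$. So their total loss is at most $\lambda_k(n_k,n_{k+1})$.
\end{proof}

\begin{lemma}\label{id}
We have
\begin{align*}
n_1&=3+6P_2-3P_3+P_4-2P_5+P_6+s,& n_2&=2-P_3+2P_5-P_6-s,\\
n_3&=2+2P_2+3P_3-3P_4-P_5+P_6+s,& n_4&=1-3P_2+P_3+2P_4-P_5-s.
\end{align*}
Moreover $60K^3=N-\Lambda$, where
$$N=1-5P_2-3P_3+P_5+2P_6-\sum_{k\ge5}\Bigl(13-\frac{60}k\Bigr)n_k.$$
\end{lemma}

\begin{proof}
Every fraction in $(0,\frac12]$ with denominator at most $6$ is one of the $b_k/r_k$. Thus for $j\le6$ the function $\max(jb-ir,0)$ is linear on the cone spanned by $e_k$ and $e_{k+1}$. So the splitting changes neither $\sigma$ nor $\Delta_j$ for $j\le6$. Formula \eqref{RR} for $m=2,\dots,6$ now gives $\tau=4+3P_2-P_3$ and
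\begin{alignat*}{2}
\sigma&=n_1+2n_2+n_3+n_4+s&&=10+5P_2-P_3,\\
\Delta_3&=n_1+n_2&&=5+6P_2-4P_3+P_4,\\
\Delta_4&=2n_1+3n_2+n_3&&=14+14P_2-6P_3-P_4+P_5,\\
\Delta_5&=4n_1+5n_2+2n_3+n_4&&=27+25P_2-10P_3-P_5+P_6.
\end{alignat*}
Solving for $n_1,\dots,n_4$ yields the first assertion. By \eqref{loss},
$$60K^3+\Lambda=60\sum_kn_k\frac{b_k^2}{r_k}-60\tau=30n_1+48n_2+20n_3+15n_4+\sum_{k\ge5}\frac{60}kn_k-60\tau.$$
Inserting the values of $n_1,\dots,n_4$ and $\tau$ turns the right side into $N$.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
If $P_m\ge2$ for some $m\le6$, then $K^3\ge\frac1{294}$ by Lemma \ref{vol}. So assume $P_2,\dots,P_6\in\{0,1\}$. Since $K^3>0$, we have $0\le\Lambda<N$. We must show that $N-\Lambda\ge\frac17$.

As $1+P_5+2P_6\le4<13-\frac{60}7$, the inequality $N>0$ forces $P_2=0$ and $n_k=0$ for $k\ge7$. Thus $s=n_5+n_6$, and
$$N=1-3P_3+P_5+2P_6-s-2n_6$$
is a positive integer.

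\begin{claim}
The invariants of $X$ form one of the following rows. (The value of $\Lambda^*$ is shown only where it is used.)
\end{claim}
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccc}\hline
\text{Row}&(P_3,P_4,P_5,P_6)&(n_1,\dots,n_6)&N&\Lambda^*\\\hline
1&(0,0,1,0)&(1,4,1,0,0,0)&2&12/11+16/23\\
2&(0,0,1,1)&(2,3,2,0,0,0)&4&36/19+8/7\\
3&(0,0,0,1)&(5,0,4,0,1,0)&2&0\\
4&(0,1,0,1)&(5,1,0,3,0,0)&3&2\\
5&(0,1,0,1)&(6,0,1,2,1,0)&2&10/11+6/13\\\hline
6&(0,1,1,1)&(5,1,1,0,2,0)&2&\\
7&(0,0,0,1)&(4,1,3,1,0,0)&3&\\
8&(0,1,1,1)&(4,2,0,1,1,0)&3&\\\hline
9&(0,0,0,0)&(3,2,2,1,0,0)&1&\\
10&(0,1,1,1)&(4,2,0,1,0,1)&1&\\
11&(1,1,1,1)&(0,2,2,3,0,0)&1&\\\hline
\end{array}$$

\begin{proof}
We use only Lemma \ref{id} and the inequalities $N\ge1$ and $n_k\ge0$.

If $P_3=1$, then $N\ge1$ gives $P_5=P_6=1$ and $s=0$. Then $n_1=P_4-1$, so $P_4=1$. This is row 11.

If $P_3=P_4=0$, then $n_4\ge0$ gives $s\le1-P_5$. For $s=0$ we get rows 1, 2, 7 and 9. For $s=1$ we have $P_5=0$ and $N=2P_6-2n_6$, which gives row 3.

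If $P_3=0$ and $P_4=1$, then $n_3\ge0$ gives $s\ge1+P_5-P_6$. Hence $N\le3P_6$ and $P_6=1$. Now $n_2,n_3,n_4\ge0$ leave $(P_5,s)=(0,0),(0,1),(1,2),(1,1)$. With $n_6=0$ these are rows 4, 5, 6 and 8. If $n_6>0$, then $N=3+P_5-s-2n_6\ge1$ forces $P_5=s=n_6=1$, which is row 10.
\end{proof}

\noindent\textbf{Case 1. Rows 1--5.} By Lemma \ref{crude} and the table, $N-\Lambda\ge N-\Lambda^*>\frac15$.

\medskip
\noindent\textbf{Case 2. Rows 6--8.} We show that $\Lambda<N$ implies $\Lambda\le N-\frac2{13}$, which suffices. Put $a_u=\lambda_1(u,1)$, so that
$$(a_1,\dots,a_5)=\bigl(\tfrac67,\tfrac43,\tfrac{18}{11},\tfrac{24}{13},2\bigr).$$

In row 6 any mixed point uses the single copy of $e_2$. So $\Lambda$ is $0$, or $\lambda_2(1,1)=\frac12$, or one of $a_1,\dots,a_5$. As $\Lambda<2$, we get $\Lambda\le2-\frac2{13}$.

In row 7 any mixed point uses the single copy of $e_2$ or the single copy of $e_4$. The loss involving $e_2$ is $a_4=\frac{24}{13}$ or is at most $\max(a_3,\lambda_2(1,3))=\frac{18}{11}$. The loss involving $e_4$ is $\lambda_3(3,1)=\frac{15}{13}$ or is at most $\lambda_3(2,1)=1$. The sum $\frac{24}{13}+\frac{15}{13}=N$ is excluded, so $\Lambda\le\max(\frac{24}{13}+1,\frac{18}{11}+\frac{15}{13})=3-\frac2{13}$.

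In row 8 only kinds 1 and 4 occur, and kind 4 contributes $0$ or $\lambda_4(1,1)=\frac13$. There are at most two points of kind 1. A single one has loss at most $\max(a_4,\lambda_1(3,2))=\frac94$, since $u,v$ are coprime. Two have total loss $a_u+a_{u'}$ with $u+u'\le4$, and this is $2a_2=\frac83$ or at most $a_1+a_3<\frac52$. The sum $\frac83+\frac13=N$ is excluded, so $\Lambda\le\max(\frac83,\frac52+\frac13)=3-\frac16$.

\medskip
\noindent\textbf{Case 3. Rows 9--11.} Here $\Lambda<N=1$, and only kinds 1, 2 and 3 occur. For these kinds every loss is at least $\lambda_k(1,1)\ge\frac12$, so there is at most one mixed point. We have $n_2,n_3\le2$, and the values $\lambda_1(2,1)$, $\lambda_1(1,2)$, $\lambda_3(2,1)$, $\lambda_3(1,3)$ are all at least $1$. By monotonicity, $\Lambda$ is therefore $0$ or one of
\begin{gather*}
\lambda_1(1,1)=\tfrac67,\qquad\lambda_2(1,1)=\tfrac12,\qquad\lambda_2(2,1)=\tfrac8{13},\\
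\lambda_2(1,2)=\tfrac8{11},\qquad\lambda_3(1,1)=\tfrac57,\qquad\lambda_3(1,2)=\tfrac{10}{11}.
\end{gather*}
All but the last are at most $\frac67$, as required.

The last value would give $K^3=\frac1{660}$. It needs $n_4\ge2$, so it can only arise in row 11. There $\sigma=9$, $\tau=3$ and $\Delta_6=9n_2+3n_3+2n_4=30$. By \eqref{RR},
$$P_7=P_6-2+3\sigma-18\tau+\Delta_6=2.$$
Lemma \ref{vol} then gives $K^3\ge\frac1{448}>\frac1{660}$, a contradiction.

\medskip
In every case $60K^3=N-\Lambda\ge\frac17$, that is, $K^3\ge\frac1{420}$.
\end{proof}

\begin{remark}
The proof also recovers the basket in the case of equality \cite[Theorem 1.2]{CCII}. If $K^3=\frac1{420}$, we are in row 9 or 10, and the only mixed point is $e_1+e_2=(3,7)$. As in \cite{Zhu}, row 9 is then ruled out by the Miyaoka--Reid inequality $\sum_B(r-\frac1r)\ge24\chi(\OO_X)$ (see \cite[(2.7)]{CCII}). Hence $B=\{3\times(1,2),(3,7),(2,5),(1,4),(1,6)\}$, the basket of $X_{46}$.
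\end{remark}

\end{document}
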